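\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjec}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Wi}{\widetilde}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cd}{cd}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title[Local degrees and macroscopic dimension]{On local degrees and Gromov's conjecture for duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dranishnikov's inequality
$$\dim_{mc}\Wi M\le n-2$$
for closed almost spin $n$-manifolds $M$, $n\ge 5$, of positive scalar curvature, where $\pi_1(M)$ is a virtual duality group for which the coarse Baum-Connes conjecture holds. Both dimensions are removed by the same general position argument.
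\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

According to Gromov, positive scalar curvature should make two of the dimensions of a manifold invisible from far away. For universal covers his prediction reads as follows.

\begin{conjec}[Gromov~\cite{Gr}]
If a closed $n$-manifold $M$ has positive scalar curvature, then $\dim_{mc}\Wi M\le n-2$.
\end{conjec}

For spin manifolds, under various conditions on the fundamental group, the conjecture was derived from index theory by Bolotov~\cite{Bo2} and by Bolotov and Dranishnikov~\cite{BD}. Later work in this direction includes \cite{Dr3}, \cite{DH}, \cite{HoR}. Dranishnikov \cite[Theorem 5.6]{Dr1} treated {\em almost spin} manifolds, those for which $\Wi M$ is spin. He assumed that $n\ge5$ and that $\pi_1(M)$ satisfies the coarse Baum-Connes conjecture and is virtually a duality group of type $FL$. A recent preprint of OpenAI~\cite{OA} presents a proof of the conjecture in general, by a long analytic construction involving metric deformations and singular minimizing hypersurfaces. We make no use of it.

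In this paper we give a short proof of Dranishnikov's theorem, which also dispenses with the $FL$ condition (Theorem~\ref{main}). The proof in~\cite{Dr1} develops coarsely equivariant homology and cohomology, with their Poincar\'e duality and obstruction theory, to remove the first dimension. The second is removed by a different argument based on connective $K$-theory and the Atiyah-Hirzebruch spectral sequence. We replace all of this by one step, applied for $k=n$ and then for $k=n-1$.

Here is the step. A proper map of $\Wi M$ to the $k$-skeleton of a highly connected model $E$ of the group has a local degree over each $k$-simplex. These degrees form a cycle with constant coefficients $\Z$ or $\Z_2$. If the cycle bounds, we make the degrees zero by adding spheres. The preimages of the barycenters have dimension at most one, so they fit into disjoint balls, and on each ball the map can be pushed into the $(k-1)$-skeleton. Finally, the cycle does bound: by duality when the cohomological dimension of the group exceeds $k+1$, and by Roe's vanishing theorem otherwise.

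Several ideas come from earlier work. Combining duality with Roe's theorem is the idea of~\cite{Dr1}. Detecting the second obstruction by real $K$-theory is due to Bolotov and Dranishnikov \cite{Bo2}, \cite{BD}, and homotopy excision already appears in~\cite{BD}; see also \cite[Theorem 6.6]{Dr2}. Enclosing a polyhedron in a ball by means of an embedded cone is a device of Penrose, Whitehead and Zeeman~\cite{PWZ}. For $k=n$ our step is modeled on Hopf's theorem on maps of degree zero. No result of~\cite{Dr1} is used.

\section{Macroscopic dimension and local degrees}

All maps in this paper, including quasi-isometries, are continuous.

\begin{defin}[\cite{Gr}]
For a metric space $X$ we write $\dim_{mc}X\le k$ if $X$ maps to a simplicial complex of dimension at most $k$ with point preimages of uniformly bounded diameter.
\end{defin}

Throughout, $M$ is a closed connected almost spin Riemannian manifold of dimension $n\ge 5$, and $\pi=\pi_1(M)$. In this section and the next, $E$ is the universal cover of a finite simplicial complex with fundamental group $\pi$, and {\em we assume that $E$ is $(n+1)$-connected}. If $B\pi$ is finite one can take $E=E\pi$. Both $\Wi M$ and $E$ carry lifted path metrics, and the simplices of $E$ are oriented.

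There is a cellular map $M\to E/\pi$ inducing the identity of $\pi$. By the \v Svarc-Milnor lemma its lift
$$u:\Wi M\to E^{(n)}$$
is a quasi-isometry. A quasi-isometry between these spaces is proper, and it preserves uniform boundedness of families of sets under both images and preimages. So our aim is to find a quasi-isometry $\Wi M\to E^{(n-2)}$.

\subsection{Locally finite $KO$-homology}
We need only the formal properties of $KO^{lf}_*(Y)$, the reduced real $K$-homology of the one-point compactification of $Y$ (see~\cite{HR}). It is a proper homotopy functor, it has restriction maps to open subsets and an exact sequence for each closed subset, and it takes countable disjoint unions to products. The spin structure gives a class $[\Wi M]\in KO_n^{lf}(\Wi M)$ which restricts to the orientation generator on every open $n$-ball.

Write $KO_q$ for the coefficient groups, and $C_j^{lf}(E;A)$ for the group of all, possibly infinite, simplicial $j$-chains with coefficients in $A$. Since $E^{(j)}\setminus E^{(j-1)}$ is a disjoint union of open simplices, the exact sequence of $E^{(j-1)}\subset E^{(j)}$ takes the form
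\begin{multline}\label{seq}
KO^{lf}_{j+q}(E^{(j)})\xrightarrow{\ \rho\ }C_j^{lf}(E;KO_q)\\
\xrightarrow{\ \delta\ }KO^{lf}_{j+q-1}(E^{(j-1)})\xrightarrow{\ i_*\ }KO^{lf}_{j+q-1}(E^{(j)}).
\end{multline}
The composition $\rho\delta:C_j^{lf}\to C_{j-1}^{lf}$ is the simplicial boundary $\partial$. This is checked as for finite complexes, after restricting to the open star of a $(j-1)$-simplex.

\subsection{The cycle of local degrees}
From now on $k\in\{n-1,n\}$. The Hurewicz homomorphism
$$\pi_n(S^k)\to\Wi{KO}_n(S^k)=KO_{n-k}$$
is an isomorphism. For $k=n$ it is the degree, and for $k=n-1$ this is the classical fact that the Hopf map represents the generator of $KO_1=\Z_2$. We identify the two groups and denote them by $A$.

For a $k$-simplex $\sigma$, let $q_\sigma:E^{(k)}\to\sigma/\partial\sigma=S^k$ be the map collapsing the complement of $\Int\sigma$.

\begin{defin}
The {\em local degree} of a proper map $f:\Wi M\to E^{(k)}$ over $\sigma$ is $\deg_\sigma f=(q_\sigma f)_*[\Wi M]\in A$. We set
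$$c(f)=\sum_\sigma(\deg_\sigma f)\,\sigma=\rho f_*[\Wi M]\in C_k^{lf}(E;A).$$
\end{defin}

The chain $c(f)$ does not change under proper homotopies in $E^{(k)}$.

\begin{prop}\label{degree}
Let $f:\Wi M\to E^{(k)}$ be a proper map.

(i) The chain $c(f)$ is a cycle.

(ii) If $f_*[\Wi M]$ vanishes in $KO_n^{lf}(E^{(k+1)})$, then $c(f)$ is a boundary.

(iii) If $f^{-1}(\Int\sigma)$ lies in the interior of a closed $n$-ball $B\subset\Wi M$, then $\deg_\sigma f$ is the homotopy class of $q_\sigma f:B/\partial B\to S^k$.
\end{prop}
\begin{proof}
We use \eqref{seq} with $q=n-k$. For (i), $\partial c(f)=\rho\delta\rho f_*[\Wi M]=0$. In (ii) exactness gives $f_*[\Wi M]=\delta b$, whence $c(f)=\rho\delta b=\partial b$. In (iii) the map $q_\sigma f$ factors through the collapse $\Wi M\to B/\partial B$, which takes $[\Wi M]$ to the fundamental class of the sphere.
\end{proof}

The next section is devoted to the proof of the following.

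\begin{thm}\label{step}
Let $k\in\{n-1,n\}$ and let $f:\Wi M\to E^{(k)}$ be a quasi-isometry such that $c(f)$ is a boundary in $C_*^{lf}(E;A)$. Then there is a quasi-isometry $\Wi M\to E^{(k-1)}$ at a bounded distance from $f$.
\end{thm}

\section{Passage to the $(k-1)$-skeleton}

\subsection{Canceling the degrees}

\begin{lemma}\label{cancel}
If $f:\Wi M\to E^{(k)}$ is a quasi-isometry and $c(f)$ is a boundary, then there is a map $g:\Wi M\to E^{(k)}$ at a bounded distance from $f$ with $c(g)=0$.
\end{lemma}
\begin{proof}
Let $c(f)=\partial\sum b_\tau\tau$, where $\tau$ runs over the $(k+1)$-simplices. The image of $f$ is coarsely dense. Hence there are distinct points $x_\tau\in\Wi M$ and uniformly bounded paths in $E^{(k)}$ from $f(x_\tau)$ to $\partial\tau$. Since $E$ is locally finite, a bounded set contains only finitely many $x_\tau$.

Form $Y$ by attaching an $n$-sphere $S_\tau$ to $\Wi M$ at each $x_\tau$. Let $p:\Wi M\to Y$ pinch off these spheres inside disjoint balls of radius less than $1$ about the points $x_\tau$. The proper retraction $Y\to\Wi M$ splits $KO_n^{lf}(Y)$ as $KO_n^{lf}(\Wi M)\oplus\prod_\tau\Wi{KO}_n(S_\tau)$, and
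$$p_*[\Wi M]=[\Wi M]+\sum_\tau[S_\tau].$$
Extend $f$ to $h:Y\to E^{(k)}$ as follows: on $S_\tau$ take a map to $\partial\tau\cong S^k$ of class $-b_\tau\in\pi_n(S^k)$, and drag its base point to $f(x_\tau)$ along the chosen path. Then $g=hp$ is at a bounded distance from $f$. For each $\sigma$ the map $q_\sigma h$ is constant on all but finitely many spheres, and
$$\deg_\sigma g=\deg_\sigma f-\sum_\tau[\tau:\sigma]\,b_\tau=0,$$
where $[\tau:\sigma]$ is the incidence number.
\end{proof}

\subsection{Enclosing the preimages in balls}

\begin{lemma}\label{balls}
Every quasi-isometry $f:\Wi M\to E^{(k)}$ is at a bounded distance from a map $g:\Wi M\to E^{(k)}$ such that $c(g)=c(f)$ and
$$g^{-1}(\Int\sigma)\subset\Int B_\sigma$$
for all $k$-simplices $\sigma$. Here $\{B_\sigma\}$ is a disjoint, locally finite, uniformly bounded family, and each $B_\sigma$ is a closed $n$-ball or is empty.
\end{lemma}
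\begin{proof}
Lift a smooth triangulation of $M$ to $\Wi M$. By simplicial approximation \cite[Theorem 16.5]{Mu} we may assume that $f$ is simplicial on some subdivision. This changes $f$ by a bounded, hence proper, homotopy. Let $L_\sigma$ be the preimage of the barycenter of $\sigma$. The $L_\sigma$ form a disjoint, locally finite, uniformly bounded family of compact polyhedra of dimension at most $n-k\le1$. If $L_\sigma$ is empty we put $B_\sigma=\emptyset$.

Choose a finite subcomplex $P\subset\Wi M$ such that each $L_\sigma$ lies in a $\pi$-translate of $P$. Since $\Wi M$ is simply connected, $P^{(1)}$ contracts to a point in some compact set $P'\supset P$. Hence each nonempty $L_\sigma$ contracts in a translate of $P'$. So the inclusions of the $L_\sigma$ extend to maps of the cones $CL_\sigma\to\Wi M$ whose images are uniformly bounded, and therefore form a locally finite family.

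The cones have dimension at most $2$, and $2+2<n$. By general position \cite[Chapter 5]{RS} we can perturb these maps one at a time, by less than $1$ and relative to $L_\sigma$, so that each becomes a PL embedding which misses the preceding cones and all $L_{\sigma'}$ with $\sigma'\ne\sigma$. A cone is collapsible, so its regular neighborhood is an $n$-ball \cite[Corollary 3.27]{RS}. Let the $B_\sigma$ be disjoint regular neighborhoods of the cones, each within distance $1$ of its cone.

Since $f$ is proper, each $\sigma$ contains a small concentric simplex $V_\sigma$ with $f^{-1}(V_\sigma)\subset\Int B_\sigma$. Let $r:E^{(k)}\to E^{(k)}$ fix $E^{(k-1)}$, stretch each $V_\sigma$ radially onto $\sigma$, and project $\sigma\setminus V_\sigma$ to $\partial\sigma$. Then $r$ is boundedly homotopic to the identity, and $g=rf$ is as required.
\end{proof}

\subsection{Uniform fillings}

\begin{lemma}\label{fill}
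For every finite subcomplex $F\subset E^{(k)}$ there is a compact set $F'\subset E^{(k-1)}$ with the following property. If $\phi:(D^n,S^{n-1})\to(F,F^{(k-1)})$ is a map such that $q_\sigma\phi$ represents $0\in\pi_n(S^k)$ for all $\sigma$, then $\phi|_{S^{n-1}}$ extends to a map $D^n\to F'$.
\end{lemma}
\begin{proof}
Let $Q$ be the union of $F$ and an abstract cone on $F^{(k-2)}$. Then $Q^{(k-1)}$ is the $(k-1)$-skeleton of the cone on $F$, so it is $(k-2)$-connected. The pair $(Q,Q^{(k-1)})$ is $(k-1)$-connected. By homotopy excision \cite[Proposition 4.28]{Ha}, collapsing $Q^{(k-1)}$ induces an isomorphism of homotopy groups in degrees up to $(k-1)+(k-2)$. Since $n\ge5$ and $k\ge n-1$, we have $n\le 2k-3$. Thus
$$\pi_n(Q,Q^{(k-1)})\cong\pi_n\Big(\bigvee_{\sigma\subset F}S^k\Big)\cong\bigoplus_{\sigma\subset F}\pi_n(S^k).$$
The second isomorphism holds because the wedge is the $(2k-1)$-skeleton of the product of the spheres. It follows that $[\phi]=0$, and so $\phi|_{S^{n-1}}$ is nullhomotopic in $Q^{(k-1)}$.

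As $E^{(k-1)}$ is $(k-2)$-connected, the inclusion of $F^{(k-1)}$ extends to a map $Q^{(k-1)}\to E^{(k-1)}$. We take $F'$ to be its image.
\end{proof}

\subsection{Proof of Theorem~\ref{step}}
By Lemmas~\ref{cancel} and~\ref{balls} we may assume that $c(f)=0$ and that $f^{-1}(\Int\sigma)\subset\Int B_\sigma$ for a family of balls as in Lemma~\ref{balls}. Outside the interiors of these balls $f$ already takes values in $E^{(k-1)}$.

Consider a ball $B_\sigma$. The map $q_{\sigma'}f:B_\sigma/\partial B_\sigma\to S^k$ is constant for $\sigma'\ne\sigma$, since the balls are disjoint. For $\sigma'=\sigma$ it is nullhomotopic by Proposition~\ref{degree}(iii). The sets $f(B_\sigma)$ are uniformly bounded, so there are a single finite subcomplex $F\subset E^{(k)}$ and elements $\gamma_\sigma\in\pi$ with $f(B_\sigma)\subset\gamma_\sigma F$. By Lemma~\ref{fill} applied to $\gamma_\sigma^{-1}f|_{B_\sigma}$, we can redefine $f$ on $\Int B_\sigma$ so that it takes $B_\sigma$ into $\gamma_\sigma F'$.

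Do this for all $\sigma$. The resulting map $\Wi M\to E^{(k-1)}$ is continuous by local finiteness. It is within distance $\diam(F\cup F')$ of $f$, and hence is a quasi-isometry. \qed

\section{Gromov's conjecture for duality groups}

\subsection{The vanishing theorem}
Let $R_m$ be the Rips complex of $\pi$, whose simplices are the subsets of diameter at most $m$ in a word metric. The coarse Baum-Connes conjecture for $\pi$ asserts that the assembly map
$$\varinjlim_m K_*^{lf}(R_m)\to K_*(C^*_{Roe}(\pi))$$
is an isomorphism. This property depends only on the quasi-isometry type of $\pi$. Our only analytic input is the real form of the vanishing theorem quoted in~\cite{Dr1}.

\begin{thm}[Roe {\cite[\S\S 3, 4]{Ro}}]\label{roe}
(i) The real coarse assembly map takes the $KO$-fundamental class of a complete spin manifold of uniformly positive scalar curvature to zero.

(ii) If a proper metric space satisfies the coarse Baum-Connes conjecture, then it satisfies the same conjecture in real $K$-theory.
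\end{thm}

Part (i) is the Lichnerowicz argument. Part (ii) follows, as in~\cite{BK}, from Karoubi's theorem~\cite{Ka} that a real Banach algebra has zero $K$-theory if its complexification does.

Suppose that $M$ has positive scalar curvature and $\pi$ satisfies the coarse Baum-Connes conjecture. Since assembly is natural, Theorem~\ref{roe} gives
\begin{equation}\label{vanish}
h_*[\Wi M]=0\quad\text{in}\quad\varinjlim_l KO_n^{lf}(R_l)
\end{equation}
for every quasi-isometry $h:\Wi M\to R_m$.

\subsection{Duality groups}
A {\em duality group} of dimension $d$ is a group $\pi$ of type $FP$ such that $H^i(\pi;\Z\pi)$ is zero for $i\ne d$ and torsion free for $i=d$. For the equivalence with the definition by a dualizing module see \cite[VIII.10.1]{Br}. Such a group has $\cd\pi=d$, and in particular it is torsion free.

We use two standard facts \cite[VIII.7]{Br}. A finitely presented group of type $FP$ has a $K(\pi,1)$ with finite skeleta. Every group has a $K(\pi,1)$ of dimension at most $\max\{\cd\pi,3\}$ (the Eilenberg-Ganea theorem).

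\begin{thm}\label{main}
Let $M$ be a closed almost spin $n$-manifold of positive scalar curvature, $n\ge5$. Suppose that $\pi_1(M)$ satisfies the coarse Baum-Connes conjecture and contains a duality group of finite index. Then
$$\dim_{mc}\Wi M\le n-2.$$
\end{thm}
\begin{proof}
Passing to a finite cover changes neither $\Wi M$ nor the hypotheses. So we assume that $\pi=\pi_1(M)$ is a duality group, of dimension $d$. Take a $K(\pi,1)$ with finite skeleta and a finite simplicial complex homotopy equivalent to its $(n+2)$-skeleton. The universal cover $E$ of this complex is $(n+1)$-connected.

We claim that {\em $c(f)$ is a boundary for every quasi-isometry $f:\Wi M\to E^{(k)}$ with $k\in\{n-1,n\}$}. Granting this, we apply Theorem~\ref{step} to $u$ with $k=n$, and then to the resulting map with $k=n-1$. We obtain a quasi-isometry $\Wi M\to E^{(n-2)}$, which proves the theorem. There are two cases in the claim.

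\smallskip
{\em Case $d>k+1$.} The complex of finitely supported cochains of $E$ is $C^*_c(E)=\Hom_\pi(C_*(E),\Z\pi)$. Since $E$ is $(n+1)$-connected, $H^i_c(E)=H^i(\pi;\Z\pi)$ for $i\le n+1$. Hence $H_c^k(E)=H_c^{k+1}(E)=0$. The groups $C^i_c(E)$ are free abelian and $C_*^{lf}(E;A)=\Hom(C^*_c(E),A)$. The universal coefficient sequence
$$0\to\Ext(H_c^{k+1}(E),A)\to H_k^{lf}(E;A)\to\Hom(H_c^k(E),A)\to0$$
shows that every $k$-cycle bounds, and $c(f)$ is a cycle by Proposition~\ref{degree}(i).

\smallskip
{\em Case $d\le k+1$.} We factor the inclusion $i:E^{(k)}\to E^{(k+1)}$, up to proper homotopy, through a large Rips complex. The group $\pi$ acts freely and cocompactly on each $R_m$, and $\bigcup_m R_m$ is contractible. So there is an equivariant map $j:E^{(k)}\to R_m$ for some $m$, and it is a quasi-isometry. By \eqref{vanish}, after increasing $m$ we have $j_*f_*[\Wi M]=0$ in $KO_n^{lf}(R_m)$.

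By the Eilenberg-Ganea theorem there is a contractible free $\pi$-complex $Z$ of dimension at most $k+1$. Since $Z$ is contractible and $E^{(k+1)}$ is $k$-connected, there are equivariant maps $R_m\to Z\to E^{(k+1)}$. Denote their composition by $s$. Both $sj$ and $i$ are equivariant maps from a free $k$-dimensional complex to a $k$-connected one, so they are equivariantly homotopic. The map $s$ and this homotopy are proper, being equivariant maps between free cocompact complexes. Therefore
$$i_*f_*[\Wi M]=s_*j_*f_*[\Wi M]=0,$$
and $c(f)$ is a boundary by Proposition~\ref{degree}(ii).
\end{proof}

\begin{remark}
The curvature assumption is needed for $k=n-1$ too, and this is why we use real $K$-theory. Give $T^{n-1}\times S^1$ a spin structure that is nonbounding on the last circle, and kill this circle by a spin surgery over a small disk in $T^{n-1}$ (compare Bolotov's examples~\cite{Bo1}). We get a spin manifold $M$ with $\pi=\Z^{n-1}$ and $E=\R^{n-1}$. Away from the disk the fibers of $M\to T^{n-1}$ are nonbounding circles, so $u_*[\Wi M]\ne0$ in $KO_n^{lf}(\R^{n-1})=\Z_2$. Hence every map at a bounded distance from $u$ is onto, and none has its image in $E^{(n-2)}$. In the December 2013 version of~\cite{Dr1} the case $d=n-1$ is referred to Lemma~5.4, which has no curvature hypothesis. So in this case the proof above also closes a gap.
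\end{remark}

\end{document}
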